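\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\ensuremath{\mathbb{R}}}
\newcommand\Z{\ensuremath{\mathbb{Z}}}

\title{Two-Hop Spanners for Unit Disk Graphs via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning subgraph $H$ of a graph $G$ is a \emph{2-hop spanner} if any two neighbors in $G$ are at most two edges apart in $H$. Conroy and T\'oth proved that the intersection graph of $n$ unit disks, and more generally of $n$ translates of a planar convex body, has a 2-hop spanner with $O(n)$ edges.

We give a short, self-contained proof of this theorem. All edges between two cells of a grid are rerouted through the vertices of one shortest path per connected component, and each vertex needs at most three edges for this purpose. The argument uses no hulls, degree comparisons, or recursion. It is the same for every convex body, and it yields fewer than $73n$ edges.
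\end{abstract}

\section{Introduction}
\label{sec:intro}

A spanner replaces a graph by a sparse subgraph in which distances do not grow by much. For an unweighted graph $G$, a spanning subgraph $H$ is a \emph{$t$-hop spanner} if the endpoints of every edge of $G$ are joined in $H$ by a path with at most $t$ edges~\cite{PS89}. Stretch $t=2$ is the smallest that allows any edge to be dropped. For general graphs it may save nothing, as complete bipartite graphs show.

\paragraph{Hop-Spanners for Unit Disk Graphs.}
The situation is better for a \emph{unit disk graph} (UDG), whose vertices are $n$ points in the plane, with edges between points at distance at most 1. Catusse et al.~\cite{CCV10} and Biniaz~\cite{Biniaz20} constructed 5-hop spanners of linear size. Dumitrescu et al.~\cite{DGT22} achieved 3 hops with $11n$ edges, and 2 hops with $O(n\log n)$ edges. Conroy and T\'oth~\cite[Theorems~1 and~2]{CT} removed the logarithm: They found a 2-hop spanner with fewer than $91n$ edges, and extended the $O(n)$ bound to translates of any convex body in the plane.

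Theirs is the only proof of the linear bound that we are aware of. After a reduction to two cliques separated by a line, it develops properties of a hull of each clique, defined in~\cite{DGT22} by means of empty unit disks. With these, it bounds the size of the second neighborhood of a vertex of maximum degree, adds a star at that vertex, deletes enough vertices to pay for the star, and recurses. For other convex bodies, the hull and its properties have to be adapted.

\paragraph{Our Contributions.}
We keep the reduction to two cliques and replace everything that follows it. In each component of the bipartite graph between the cliques, take a shortest path from the leftmost to the rightmost vertex of the lower clique. Route each edge through the first vertex of this path that is adjacent to one of its endpoints. Such a vertex exists by convexity, and few edges are used because the path is shortest. This gives new proofs of the following.
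\begin{enumerate}
\item A UDG on $n$ vertices has a 2-hop spanner with fewer than $73n$ edges (Theorem~\ref{thm:udg} in Section~\ref{sec:udg}).
\item The same bound holds for $n$ translates of any convex body in the plane (Theorem~\ref{thm:translates} in Section~\ref{sec:translates}). The only additional step is a choice of coordinates.
\end{enumerate}
Neither proof relies on an outside result. With a fact about hexagonal tilings from~\cite{DGT22}, the bound for UDGs drops to $34n$ (Remark~\ref{rem:hex}).

\paragraph{Related Previous Work.}
Partitioning a UDG into cliques by a tiling, and treating each pair of nearby tiles separately, is the common framework of~\cite{Biniaz20,CCV10,CT,DGT22}. Rerouting an edge between two cliques by one hop across and one hop inside a clique comes from~\cite{CT,DGT22}. What is new here is the choice of the intermediate vertices, and the resulting count.

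Later work has addressed larger classes of objects, with superlinear bounds. Chan and Huang~\cite{CH23} used shallow cuttings to obtain 2-hop spanners with $O(n\log n)$ edges for disks of arbitrary radii, and Bhore et al.~\cite{BCHST25} studied higher dimensions. The results of~\cite{CT} on rectangles, fat bodies, and lower bounds are not treated here.

\paragraph{Relation to Orderings and Dominating Paths.}
Both of our auxiliary lemmas have close relatives. Lemma~\ref{lem:crossing} is a form of the known fact that unit disks centered on one side of a line behave like halfplanes on the other side~\cite[Lemma~3]{DGT22}; compare the ABA-free hypergraphs of Keszegh and P\'alv\"olgyi~\cite{KP19}. In the terminology of Hell et al.~\cite{HHLM}, it says that the edges between the two cliques form a \emph{cocomparability bigraph}. Atminas and Zamaraev~\cite[Lemma~5]{AZ} proved the related statement that the edges between two disjoint cliques of a UDG contain no edge-asteroid triple. Lemma~\ref{lem:path} is an analogue, for edges, of the dominating paths that Corneil et al.~\cite{COS97} found in graphs without asteroidal triples. Dominating shortest paths have been used before to construct additive tree spanners~\cite{KLMPW03}.

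\paragraph{Definitions.}
We write $p=(p_x,p_y)$ for $p\in\R^2$. A \emph{convex body} is a compact convex set whose interior is nonempty. For a convex body $K=-K$ and a finite collection $P$ of points in the plane, let $G_K(P)$ be the graph on $P$ in which $p$ and $q$ are adjacent if $p-q\in K$. We do not assume general position, and distinct vertices may be located at the same point.

\section{A Linear Bound for Unit Disk Graphs}
\label{sec:udg}

The UDG on $P$ is $G=G_K(P)$, where $K$ is the disk of radius 1 about the origin. Apart from Remark~\ref{rem:hex}, this section uses only the following properties of the disk:
\begin{equation}\label{eq:K}
K \text{ is convex},\qquad K=-K,\qquad\text{and}\qquad \{(\pm1,0),(0,\pm1)\}\subset K\subset[-1,1]^2.
\end{equation}
As in~\cite{CT,DGT22}, the main step concerns two cliques separated by a line.

\begin{lemma}\label{lem:bipartite}
Let $A$ and $B$ be cliques in $G$ such that $a_y>b_y$ for all $a\in A$ and $b\in B$. Then $G$ has a subgraph $H$ with at most $3(|A|+|B|)$ edges in which the endpoints of every edge of $G$ between $A$ and $B$ are at distance at most 2.
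\end{lemma}

We prove Lemma~\ref{lem:bipartite} in Sections~\ref{ssec:crossing}--\ref{ssec:bipartite}. The theorem follows from it by the usual tiling argument.

\begin{theorem}\label{thm:udg}
A unit disk graph on $n\geq 1$ vertices has a 2-hop spanner with fewer than $73n$ edges.
\end{theorem}
\begin{proof}
Partition the plane into the cells $[\frac i2,\frac{i+1}2)\times[\frac j2,\frac{j+1}2)$, for $i,j\in\Z$. Call two distinct cells \emph{close} if their indices differ by at most 2 in each coordinate; every cell is close to 24 others. By~\eqref{eq:K}, we have $[-\frac12,\frac12]^2\subset K\subset[-1,1]^2$. So the points in a cell form a clique, and every edge of $G$ lies within a cell or joins two close cells.

Take a spanning star in each nonempty cell, and the graph given by Lemma~\ref{lem:bipartite} for each pair of close cells. (For two cells in the same row, first exchange the coordinates, which preserves~\eqref{eq:K}.) The union of these graphs is a 2-hop spanner of $G$. The stars have fewer than $n$ edges in total. As each point takes part in at most 24 pairs, the pairs contribute at most $3\cdot 24n=72n$ edges.
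\end{proof}

\subsection{A Property of Crossing Edges}
\label{ssec:crossing}

Fix $A$ and $B$ as in Lemma~\ref{lem:bipartite}, and let $F$ be the bipartite graph formed by the edges of $G$ between $A$ and $B$, with isolated vertices discarded. The letters $a$ and $b$, with or without primes, always denote vertices of $A$ and $B$, respectively. It helps to picture $F$ with $A$ and $B$ projected vertically onto two horizontal lines. The next lemma says that two edges that cross in this drawing are joined by a third.

\begin{lemma}\label{lem:crossing}
If $ab$ and $a'b'$ are edges of $F$ with $a_x\le a'_x$ and $b_x\ge b'_x$, then $ab'$ or $a'b$ is an edge of $F$.
\end{lemma}
\begin{proof}
The points $p=a-b$ and $q=a'-b'$ are in $K$, and we need to show that $r=a-b'$ or $s=a'-b$ is in $K$. Since $p_x\le r_x\le q_x$, the segment $pq$ contains a point $r^*$ with $r^*_x=r_x$. It also contains $s^*=p+q-r^*$, so $r^*,s^*\in K$. From $r+s=p+q$ we obtain $r-r^*=s^*-s$. Hence $r$ is at or vertically below $r^*$, or else $s$ is vertically below $s^*$.

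By~\eqref{eq:K}, if $(x,y)\in K$, then $(x,0)\in K$, and so $K$ contains the vertical segment between these two points. Both $r$ and $s$ are above the $x$-axis, because $A$ is above $B$. Thus $r\in K$ or $s\in K$.
\end{proof}

\subsection{One Shortest Path}
\label{ssec:path}

Order $B$ from left to right, breaking ties arbitrarily. In each connected component of $F$, fix a shortest path in $F$ from the first to the last vertex of $B$ in that component, and call it the \emph{spine} of the component. A spine may consist of a single vertex.

\begin{lemma}\label{lem:path}
For every edge $ab$ of $F$, the spine of its component has a vertex that is adjacent in $F$ to $a$ or $b$.
\end{lemma}
\begin{proof}
If $b$ is on the spine, then $b$ is such a vertex. Otherwise the spine starts before $b$ and ends after $b$ in the order, so it has a subpath $(b',a',b'')$ with $b'_x\le b_x\le b''_x$. If $a_x\le a'_x$, then Lemma~\ref{lem:crossing} for the edges $ab$ and $a'b'$ shows that $F$ contains $ab'$ or $a'b$. If $a_x>a'_x$, then Lemma~\ref{lem:crossing} for the edges $a'b''$ and $ab$ shows that $F$ contains $a'b$ or $ab''$.
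\end{proof}

\subsection{Routing Through the Path: Proof of Lemma~\ref{lem:bipartite}}
\label{ssec:bipartite}

\begin{proof}[Proof of Lemma~\ref{lem:bipartite}]
Define the \emph{hub} of an edge $ab$ of $F$ to be the first vertex along the spine of its component that is adjacent in $F$ to $a$ or $b$. It exists by Lemma~\ref{lem:path}. For every edge $ab$ of $F$, with hub $h$, put $ah$ and $bh$ into $H$, omitting loops.

\smallskip\noindent\textbf{Stretch analysis.}
Suppose that $h$ is adjacent in $F$ to $a$; the other case is symmetric. Then $ah$ is an edge of $G$, and $h\in B$. Since $B$ is a clique, either $h=b$ or $bh$ is also an edge of $G$. So $H$ is a subgraph of $G$, and it joins $a$ to $b$ in at most two hops.

\smallskip\noindent\textbf{Sparsity analysis.}
It suffices to show that the edges of $F$ incident to any one vertex $w$ have at most three distinct hubs. Each of these hubs is adjacent in $F$ to $w$ or to a neighbor of $w$, so any two of them are within distance 4 in $F$. Let $(v_0,\ldots,v_k)$ be the spine of the component of $w$, let $v_j$ be the last of these hubs, and let $v_i$ be any other. Since the spine is a shortest path, $j-4\le i\le j-1$.

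If $v_i$ were adjacent to $w$ in $F$, then no edge at $w$ could have the later vertex $v_j$ as its hub. So $v_i$ is adjacent to a neighbor of $w$, and therefore lies on the same side of the bipartition as $w$. The spine alternates between the two sides, which leaves at most two values for $i$. Together with $v_j$, this makes at most three hubs.
\end{proof}

\begin{remark}\label{rem:hex}
For disks, another tiling gives a better constant. Tile the plane by regular hexagons of diameter 1, with no point of $P$ on a tile boundary. Dumitrescu et al.~\cite[Corollary~1]{DGT22} showed that every point of $P$ has neighbors in at most 11 tiles other than its own. Any two tiles are separated by a line, which a rotation makes horizontal. For each pair of tiles, apply Lemma~\ref{lem:bipartite} only to the points that have a neighbor in the other tile. With a star in each tile, we obtain a 2-hop spanner with fewer than $n+3\cdot 11n=34n$ edges.
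\end{remark}

\section{Extension to Translates of a Convex Body}
\label{sec:translates}

Every centrally symmetric convex body satisfies~\eqref{eq:K} in suitable coordinates. This is the planar case of Auerbach's lemma, whose classical proof is included below.

\begin{theorem}\label{thm:translates}
For every convex body $C\subset\R^2$, the intersection graph of $n\geq 1$ translates of $C$ has a 2-hop spanner with fewer than $73n$ edges.
\end{theorem}
\begin{proof}
Let the translates be $C+p$ for $p\in P$, and let $K=C-C$. Then $K$ is a convex body with $K=-K$. As $C+p$ meets $C+q$ exactly when $p-q\in K$, the intersection graph is $G_K(P)$.

Choose $u,v\in K$ to maximize $|\det(u,v)|$; the maximum is positive because $K$ has interior points. Apply to both $K$ and $P$ the linear map that takes $u$ to $(1,0)$ and $v$ to $(0,1)$. The graph does not change, and all determinants are scaled by the same factor, so the maximum is now 1. Every $z\in K$ then satisfies $|z_x|=|\det(z,(0,1))|\le1$ and $|z_y|=|\det((1,0),z)|\le1$. Hence $K$ satisfies~\eqref{eq:K}, which is all that the proof of Theorem~\ref{thm:udg} used.
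\end{proof}

\section{Outlook}
\label{sec:outlook}

Geometry enters the proof of Lemma~\ref{lem:bipartite} only through Lemma~\ref{lem:crossing}. The bound of three edges per vertex therefore holds for any two disjoint cliques, in any graph, that can be ordered so that every two crossing edges between them are joined by a third such edge.

Known lower bounds limit how far a linear bound can extend. There are $n$ disks of varying radii whose 2-hop spanners need $\Omega(n\log n/\log\log n)$ edges~\cite{CT}, and $n$ unit balls in $\R^5$ whose 2-hop spanners need $\Omega(n^{4/3})$ edges~\cite{BCHST25}. For UDGs, it remains to find the best constant. Our construction handles each pair of tiles independently, and sharing hubs among several pairs might lower the factor 34.

\end{document}
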